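\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sub}{Sub}

\title[Components of Quot schemes on $\bP^1$]{Components of the locally free locus of Quot schemes on $\bP^1$ via extension classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

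\begin{abstract}
Lin and Lysek showed that the components of the locally free locus of a Quot scheme on $\bP^1$ are indexed by strongly stable pairs. We give a short proof, which reads the classification off the extension class of a general quotient. We also give short proofs of their criterion for three bundles to form a short exact sequence, by gluing along a cyclic torsion sheaf, and of their connectedness theorem, by finding one irreducible locus that meets every component. The results hold over any field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and integers $m,n\geq 1$ and $d$, and put $N=m+n$. A \emph{splitting type} is a weakly increasing tuple $\vec f$ of integers. We write $\cO(\vec f)=\bigoplus_l\cO_{\bP^1}(f_l)$ and $\deg\vec f=\sum_l f_l$. Let $E=\cO(\vec e)$ have rank $N$, and let $X=\Quot^{n,d}_{\bP^1}(E)^\circ$ be the scheme of locally free quotients of $E$ of rank $n$ and degree $d$. A point of $X$ gives an exact sequence
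\begin{equation}\label{eq:ses}
0\to B\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }A\to 0,
\qquad B=\cO(\vec b),\quad A=\cO(\vec a),
\end{equation}
and we call $(\vec b,\vec a)$ the \emph{pair} of that point.

The Quot scheme is smooth and irreducible when $E$ is trivial \cite{Str}, and it is irreducible for any $E$ once $d$ is large \cite{PR}. For arbitrary $E$ and $d$, the main theorem of Lin and Lysek \cite{LL} lists the components of $X$. They derive it from a numerical criterion for the existence of \eqref{eq:ses}, and they use it to show that $X$ is connected. This article reproves all three theorems, without assuming any result of \cite{LL}.

\subsection{Short exact sequences}
Let $\vec b,\vec e,\vec a$ be splitting types of ranks $m,N,n$ with $\deg\vec b+\deg\vec a=\deg\vec e$. The triple is \emph{realizable} if a sequence \eqref{eq:ses} exists.

\begin{definition}
For $0\le i\le m$ and $0\le j\le n$, put
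\[
H(i,j)=\sum_{l\le i+j}e_l-\sum_{l\le i}b_l-\sum_{l\le j}a_l .
\]
Consider lattice paths from $(0,0)$ to $(m,n)$ with horizontal steps $(1,0)$ and vertical steps $(0,1)$. Such a path is \emph{admissible} if $H$ is nonnegative at its vertices, weakly increases along its horizontal steps, and weakly decreases along its vertical steps.
\end{definition}

\begin{theorem}[Lin--Lysek]\label{thm:ses}
The following are equivalent.
\begin{enumerate}
\item The triple $(\vec b,\vec e,\vec a)$ is realizable.
\item There is an admissible path.
\item These three conditions hold:
\begin{itemize}
\item[(W)] $a_j\ge e_j$ for all $j$, and $b_i\le e_{n+i}$ for all $i$;
\item[(A)] for $1\le i\le m$, if $j$ is the largest index with $a_j<e_{i+j}$, then $H(i-1,j)\ge0$;
\item[(B)] for $1\le j\le n$, if $i$ is the smallest index with $b_i>e_{i+j-1}$, then $H(i-1,j)\ge0$.
\end{itemize}
\end{enumerate}
\end{theorem}

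Conditions (A) and (B) are vacuous when no such index exists. They are the two conditions of \cite[\S1.1]{LL}, where $H(i,j)$ is written $S(i+1,j+1)$. Condition (W) is called weak eligibility in \cite{LL}. It holds whenever $A$ is a quotient and $B$ a subbundle of $E$, so the theorem includes the version stated there for eligible triples.

\subsection{Geometry of the locally free locus}
We write $\vec f\le\vec g$ if $f_l\le g_l$ for all $l$. We write $\vec f\prec\vec g$ (resp.\ $\vec f\preceq\vec g$) if every entry of $\vec f$ is less than (resp.\ at most) every entry of $\vec g$. Of two splitting types of the same rank and degree, one is \emph{more balanced} if each of its initial partial sums is at least that of the other. For $\delta\ge0$, let $\alpha(\vec q,\delta)$ be the most balanced splitting type $\ge\vec q$ of degree $\deg\vec q+\delta$, and let $\beta(\vec p,\delta)$ be the most balanced splitting type $\le\vec p$ of degree $\deg\vec p-\delta$.

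\begin{definition}[Strongly stable pairs]\label{def:ss}
Cut $\vec e$ into consecutive pieces
\[
\vec e=(\vec a^{\,0},\ \vec p^{\,1},\vec q^{\,1},\ \dots,\ \vec p^{\,r},\vec q^{\,r},\ \vec b^{\,r+1}),\qquad r\ge0,
\]
of which only the first and last may be empty. For $1\le s\le r$, choose $\delta_s\ge0$ and put $\vec b^{\,s}=\beta(\vec p^{\,s},\delta_s)$ and $\vec a^{\,s}=\alpha(\vec q^{\,s},\delta_s)$. The pair
\[
\vec b=(\vec b^{\,1},\dots,\vec b^{\,r+1}),\qquad \vec a=(\vec a^{\,0},\dots,\vec a^{\,r})
\]
is \emph{strongly stable} if $\vec a$ has rank $n$ and degree $d$, and $\vec a^{\,s}\prec\vec b^{\,s+1}$ for $0\le s\le r$.
\end{definition}

This is the definition in \cite[\S1.3]{LL} with its redundant conditions removed (Remark \ref{rem:def}). The main theorem is the following.

\begin{theorem}[Lin--Lysek]\label{thm:main}
Sending an irreducible component of $X$ to the pair of its general point is a bijection onto the set of strongly stable pairs. Moreover, $X$ is smooth at the general point of each component.
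\end{theorem}

The proof in \cite{LL} passes from Theorem \ref{thm:ses} to balancing data, classifies a larger class of stable pairs by exchange arguments on minimal balancing data, and then selects the components by dimension counts. We replace these steps with one observation: each matrix entry of the tangent space $\Hom(B,A)$ is tangent to an actual curve in $X$. At a general point, such a curve cannot change the pair. By Serre duality this makes the extension class of \eqref{eq:ses} block diagonal, and the blocks are those of Definition \ref{def:ss}. The numerical criterion plays no role. From Section \ref{sec:ses} we use only the easiest case of the construction.

\begin{theorem}[Lin--Lysek]\label{thm:conn}
The scheme $X$ is connected (or empty).
\end{theorem}

Our proof of this takes one paragraph and does not use Theorem \ref{thm:main}. In Section \ref{sec:irr} we also correct the irreducibility bound stated in \cite{LL}.

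\medskip
\noindent\textbf{Credit for earlier ideas.}
An admissible path is in essence a balancing datum of \cite{LL}, a notion suggested by Eric Larson, with the matrix $\Gamma$ omitted. A corresponding condition on polygons appears in work of Hong \cite{Hong} and Chen--Tong \cite{CT} on the Fargues--Fontaine curve. They prove it sufficient when $A$ or $B$ is semistable and treat the general case recursively. Hong attributes the analogue on $\bP^1$ to Schlesinger \cite{Sch}. Lemma \ref{lem:nec} and its flag argument belong to that line of work. Extensions of preprojective or preinjective Kronecker modules, an equivalent problem, were described combinatorially by Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS,Szo}. When the relevant $\Ext^1$ group vanishes, the gluing in Proposition \ref{prop:glue} is an instance of the form of Green's formula in \cite[Corollary 2.2]{Sza}. From \cite{LL} we take the choice of path in Lemma \ref{lem:comb}, the use of bidiagonal matrices, and the parametrization of splitting loci by spaces of maps.

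\section{Realizable Triples}\label{sec:ses}

Given a path, let $\tau(i)$ and $\sigma(j)$ be the positions, among all $N$ steps, of its $i$th horizontal and $j$th vertical step. We have
\begin{equation}\label{eq:steps}
H(i,j)-H(i-1,j)=e_{i+j}-b_i,\qquad H(i,j-1)-H(i,j)=a_j-e_{i+j}.
\end{equation}
So the two monotonicity conditions on an admissible path say that $b_i\le e_{\tau(i)}$ and $a_j\ge e_{\sigma(j)}$.

\subsection{Necessary conditions}
A map of split bundles sends the summands of degree $\ge c$ into the summands of degree $\ge c$. Hence the $l$th largest entry of a subsheaf of $\cO(\vec f)$ is at most the $l$th largest entry of $\vec f$.

\begin{lemma}\label{lem:nec}
A realizable triple has an admissible path.
\end{lemma}

\begin{proof}
For $0\le p\le N$, let $E_p=\cO(e_{p+1},\dots,e_N)$. Let $B\cap E_p$ and $\pi(E_p)$ have ranks $m-i$ and $n-j$. Then $i+j=p$, and the points $(i,j)$ trace a path as $p$ grows. At each vertex,
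\[
\sum_{l>p}e_l=\deg(B\cap E_p)+\deg\pi(E_p)\le\sum_{l>i}b_l+\sum_{l>j}a_l ,
\]
which says that $H(i,j)\ge0$. If $p=\tau(i)$ and $b_i>e_p$, then $B\cap E_p$ contains $\cO(b_i,\dots,b_m)$, although its rank is $m-i$. If $p=\sigma(j)$ and $a_j<e_p$, then $\pi(E_{p-1})$ lies in $\cO(a_{j+1},\dots,a_n)$, although its rank is $n-j+1$. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:comb}
An admissible path exists if and only if \textup{(W)}, \textup{(A)} and \textup{(B)} hold.
\end{lemma}

\begin{proof}
Take an admissible path. Condition (W) follows from $\sigma(j)\ge j$ and $\tau(i)\le n+i$. For $i,j$ as in (A), we have $\sigma(j)<i+j$, so the path contains a point $(i-1,j')$ with $j'\ge j$. Maximality of $j$ and \eqref{eq:steps} give $H(i-1,j)\ge H(i-1,j')\ge0$. For $i,j$ as in (B), we have $\tau(i)\ge i+j$, so the path contains a point $(i',j)$ with $i'\le i-1$. Minimality of $i$ and \eqref{eq:steps} give $H(i-1,j)\ge H(i',j)\ge0$.

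Conversely, assume the three conditions and put $j_i=\max\{j:H(i,j)\ge0\}$. The number $j_0$ exists because $H(0,0)=0$. Suppose that $j_0\le\dots\le j_{i-1}$ exist, where $i\le m$. Then
\begin{equation}\label{eq:above}
a_j\ge e_{i+j}\quad\text{and}\quad b_i\le e_{i+j-1}\qquad\text{for } j_{i-1}<j\le n .
\end{equation}
Indeed, otherwise (A) or (B) gives $H(i',j')\ge0$ for some $i'\le i-1$ and $j'>j_{i-1}\ge j_{i'}$. It follows that $b_i\le e_{i+j_{i-1}}$, by (W) in the case $j_{i-1}=n$. So $H(i,j_{i-1})\ge H(i-1,j_{i-1})\ge0$, and $j_i$ exists and is at least $j_{i-1}$. Finally, $j_m=n$ because $H(m,n)=0$.

Take the path that climbs column $i$ as far as $(i,j_i)$. We have just checked its horizontal steps. Along its vertical steps $H$ weakly decreases, by (W) in column $0$ and by \eqref{eq:above} elsewhere. Hence $H\ge H(i,j_i)\ge0$ at its vertices in column $i$.
\end{proof}

\begin{remark}
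A further form of the criterion in \cite[\S2.1]{LL} consists of (W) and \eqref{eq:above}, written with $h_i=j_{i-1}+1$. The proof above passes through that form, so it is equivalent to the others.
\end{remark}

\subsection{Construction by gluing along a torsion sheaf}
Let $t$ be a coordinate on $\mathbb A^1\subset\bP^1$. Trivialize each $\cO(c)$ over $\mathbb A^1$, so that maps $\cO(c)\to\cO(c')$ are polynomials in $t$ of degree at most $c'-c$. We regard $k[t]/(t^\delta)$ as a sheaf supported at $t=0$.

\begin{lemma}\label{lem:cyclic}
Let $\vec f\le\vec g$ be splitting types of rank $h\geq1$. Put $w_i=\sum_{l\le i}(g_l-f_l)$ and $\delta=w_h$. The map $\cO(\vec g)\to k[t]/(t^\delta)$ that sends the $i$th basis vector $\epsilon_i$ to $t^{w_{i-1}}$ is surjective, and its kernel is isomorphic to $\cO(\vec f)$.
\end{lemma}

\begin{proof}
The map is surjective because $\epsilon_1\mapsto1$. Define $\cO(\vec f)\to\cO(\vec g)$ by the columns $t^{g_i-f_i}\epsilon_i-\epsilon_{i+1}$, where $\epsilon_{h+1}=0$. This is allowed because $f_i\le g_{i+1}$. The matrix is triangular with nonzero diagonal, so it is injective. Its image lies in the kernel and has the same rank and degree, so the two are equal.
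\end{proof}

\begin{proposition}\label{prop:glue}
A triple with an admissible path is realizable.
\end{proposition}

\begin{proof}
Write $E=E'\oplus E''$, where $E'=\bigoplus_i\cO(e_{\tau(i)})$ and $E''=\bigoplus_j\cO(e_{\sigma(j)})$. Put
\[
u_i=\sum_{l\le i}(e_{\tau(l)}-b_l),\qquad v_j=\sum_{l\le j}(a_l-e_{\sigma(l)}).
\]
Both sequences weakly increase from $0$ to the same number $\delta$, and $H(i,j)=u_i-v_j$ on the path. With $T=k[t]/(t^\delta)$, Lemma \ref{lem:cyclic} gives exact sequences
\[
0\to B\to E'\xrightarrow{\ \rho\ }T\to0,\qquad 0\to E''\xrightarrow{\ \kappa\ }A\to T\to0 .
\]
It suffices to lift $\rho$ to a map $\lambda\colon E'\to A$. For then $(\lambda,\kappa)\colon E\to A$ is surjective, and its kernel projects isomorphically onto $\lambda^{-1}(\kappa E'')=\ker\rho\cong B$.

The $i$th basis vector of $E'$ maps to $t^{u_{i-1}}$. If $u_{i-1}=\delta$, lift it to zero. Otherwise choose $j$ with $v_{j-1}\le u_{i-1}<v_j$. As $H\ge0$ at the start of the $i$th horizontal step, the $j$th vertical step comes later. Hence
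\[
0\le u_{i-1}-v_{j-1}<a_j-e_{\sigma(j)}\le a_j-e_{\tau(i)} .
\]
So $t^{u_{i-1}-v_{j-1}}$ defines a map $\cO(e_{\tau(i)})\to\cO(a_j)$, which is the required lift.
\end{proof}

Lemmas \ref{lem:nec} and \ref{lem:comb} and Proposition \ref{prop:glue} prove Theorem \ref{thm:ses}.

\section{Extension Classes and Strongly Stable Pairs}\label{sec:comp}

Let $\Sur(E,A)\subset\Hom(E,A)$ be the open set of surjections, and let $\Sub(B,E)\subset\Hom(B,E)$ be the open set of subbundle inclusions. Their images in $X$ are the locus $X_{\vec a}$ where the quotient has type $\vec a$ and the locus $X^{\vec b}$ where the kernel has type $\vec b$. These loci are therefore irreducible or empty.

If a component $Z$ has general quotient type $\vec a$, then $Z\subset\overline{X_{\vec a}}$, and so $Z=\overline{X_{\vec a}}$. Thus \emph{a component is determined by its general pair}. Applied over $\bar k$, this also shows that every geometric component is defined over $k$. We may therefore assume from now on that $k$ is algebraically closed.

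Recall that the tangent space to $X$ at the point \eqref{eq:ses} is $\Hom(B,A)$ \cite[Proposition 2.2.7]{HL}. A family of inclusions $\iota_z$ with $\iota_0=\iota$ has tangent vector $\pi\dot\iota$, where the dot denotes the derivative at $z=0$. A family of surjections $\pi_z$ with $\pi_0=\pi$ has tangent vector $-\dot\pi\iota$.

\begin{proposition}\label{prop:rigid}
Let $x\in X(k)$ be given by \eqref{eq:ses}, with extension class $\xi=(\xi_{ij})\in\Ext^1(A,B)$, where $\xi_{ij}\in H^1(\cO(b_i-a_j))$. The following are equivalent.
\begin{enumerate}
\item The pair is constant on a neighborhood of $x$.
\item Every $\phi\colon B\to A$ extends to a map $E\to A$ and lifts to a map $B\to E$.
\item $\xi_{ij}=0$ whenever $\vec a$ has an entry in $[b_i,a_j-2]$ or $\vec b$ has an entry in $[b_i+2,a_j]$.
\end{enumerate}
When they hold, $X$ is smooth at $x$.
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. By linearity, we may assume that $\phi$ has a single nonzero entry $f\colon\cO(b_i)\to\cO(a_j)$. Let $B'$ be the sum of the other summands of $B$. The rank two bundle $F=\pi^{-1}(\cO(a_j))/B'$ sits in a sequence
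\[
0\to\cO(b_i)\xrightarrow{\ \gamma\ }F\to\cO(a_j)\to0 .
\]
Since $H^1(\cO)=0$, the map $f$ lifts to $\tilde f\colon\cO(b_i)\to F$. For $z$ in a neighborhood $C$ of $0\in\mathbb A^1$, the image of $\gamma+z\tilde f$ is a line subbundle of $F$. Its preimage in $\pi^{-1}(\cO(a_j))$ is a subbundle $B_z\subset E$. These subbundles define a map $C\to X$ that sends $0$ to $x$ and has tangent vector $\phi$ there.

By (1), after shrinking $C$ we have $B_z\cong B$ and $E/B_z\cong A$ for all $z$. So $\Hom(B,B_z)$ and $\Hom(E/B_z,A)$ have constant dimension. By Grauert's theorem \cite[III.12.9]{Har}, they are the fibers of vector bundles on the affine curve $C$. Extend $\mathrm{id}_B$ and $\mathrm{id}_A$ to sections of these bundles. This gives families $\iota_z\colon B\to B_z\subset E$ and $\pi_z\colon E\to A$ through $\iota$ and $\pi$, with $\pi_z\iota_z=0$. Hence $\phi=\pi\dot\iota=-\dot\pi\iota$, which is (2).

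$(2)\Rightarrow(1)$. By (2), the differential of $\Sur(E,A)\to X$ at $\pi$ is surjective. Choose a linear slice $L$ through $\pi$ on which it is bijective. The map $\widehat\cO_{X,x}\to\widehat\cO_{L,\pi}$ is bijective on cotangent spaces and has regular target, so it is an isomorphism. Thus $L\to X$ is \'etale at $\pi$. It follows that $X$ is smooth at $x$ and that $X_{\vec a}$ contains a neighborhood of $x$. The same argument applies to $\Sub(B,E)$ and $X^{\vec b}$.

$(2)\Leftrightarrow(3)$. A map $\phi$ extends if and only if $\phi_*\xi=0$ in $\Ext^1(A,A)$. So every $\phi$ extends if and only if $f\xi_{ij}=0$ for all $i,j,l$ and all forms $f$ of degree $a_l-b_i$. By Serre duality, $\xi_{ij}$ is a functional on forms of degree $a_j-b_i-2$, and $f\xi_{ij}$ is the functional $g\mapsto\xi_{ij}(fg)$ on forms of degree $a_j-a_l-2$. The products $fg$ span all forms of their degree if $b_i\le a_l\le a_j-2$, and are zero otherwise. This gives the first half of (3). Likewise, $\phi$ lifts if and only if $\phi^*\xi=0$ in $\Ext^1(B,B)$. Taking $f$ and $g$ of degrees $a_j-b_l$ and $b_l-b_i-2$ gives the second half.
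\end{proof}

Call a point \emph{rigid} if it satisfies these conditions. To make condition (3) explicit, merge $\vec b$ and $\vec a$ into one weakly increasing list, putting entries of $\vec b$ first in a tie. The maximal runs of entries from $\vec a$ or from $\vec b$ are the \emph{blocks} of the pair:
\begin{equation}\label{eq:blocks}
\vec a^{\,0}\prec\vec b^{\,1}\preceq\vec a^{\,1}\prec\dots\prec\vec b^{\,r}\preceq\vec a^{\,r}\prec\vec b^{\,r+1}.
\end{equation}
Only the first and last may be empty. For $1\le s\le r$, call an entry of $\vec b^{\,s}$ \emph{central} if it is at least $\max\vec b^{\,s}-1$, and an entry of $\vec a^{\,s}$ \emph{central} if it is at most $\min\vec a^{\,s}+1$. Let $B^s\subset B$ and $A^s\subset A$ be the sums of the corresponding summands. No entry of $\vec a^{\,0}$ or $\vec b^{\,r+1}$ is central.

\begin{lemma}\label{lem:blocks}
A point is rigid if and only if $\xi\in\bigoplus_{s=1}^r\Ext^1(A^s,B^s)$.
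\end{lemma}

\begin{proof}
We determine which $\xi_{ij}$ are required to vanish by condition (3). We may assume $a_j\ge b_i+2$, since otherwise $H^1(\cO(b_i-a_j))=0$. Then $b_i$ lies in a block $\vec b^{\,s}$ and $a_j$ in a block $\vec a^{\,s'}$ with $s\le s'$.

If $s<s'$, there are entries $a$ of $\vec a^{\,s}$ and $b$ of $\vec b^{\,s+1}$, and $b_i\le a<b\le a_j$. Either $a\le a_j-2$ or $b=a_j\ge b_i+2$, so (3) requires $\xi_{ij}=0$. If $s=s'$, then $\vec a$ has an entry in $[b_i,a_j-2]$ exactly when $a_j$ is not central, and $\vec b$ has an entry in $[b_i+2,a_j]$ exactly when $b_i$ is not central.
\end{proof}

\begin{example}
For $\vec e=(0,4,5,6,8,12)$, one of the pairs listed in \cite{LL} is $\vec b=(0,3,12)$, $\vec a=(6,6,8)$. Its blocks are $(0,3)\preceq(6,6,8)\prec(12)$, and its central entries are $3,6,6$. A rigid sequence with this pair is the direct sum of a sequence $0\to\cO(3)\to\cO(4,5,6)\to\cO(6,6)\to0$ and identity maps on $\cO$, $\cO(8)$ and $\cO(12)$.
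\end{example}

The next lemma says that $\alpha$ and $\beta$ are characterized by moving only central entries.

\begin{lemma}\label{lem:fill}
Let $\vec f\ge\vec q$ be splitting types with $\deg\vec f=\deg\vec q+\delta$. Then $\vec f=\alpha(\vec q,\delta)$ if and only if $f_j=q_j$ whenever $f_j\ge\min\vec f+2$. Dually, a splitting type $\vec f\le\vec p$ of degree $\deg\vec p-\delta$ equals $\beta(\vec p,\delta)$ if and only if $f_i=p_i$ whenever $f_i\le\max\vec f-2$.
\end{lemma}

\begin{proof}
If $f_j>q_j$ and $f_j\ge f_1+2$, then moving a unit from $f_j$ to $f_1$ and reordering gives a strictly more balanced type $\ge\vec q$. Conversely, assume the condition, and let $f_1,\dots,f_l$ be the entries that are at most $f_1+1$. Any $\vec g\ge\vec q$ of the same degree as $\vec f$ has $g_j\ge f_j$ for $j>l$. So $g_1+\dots+g_h\le f_1+\dots+f_h$ for $h\ge l$. If this failed for some $h<l$, then $g_h\ge f_1+1$, and it would fail for $h=l$ as well. The statement for $\beta$ follows by changing signs.
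\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By semicontinuity, the general point of a component is rigid, so $X$ is smooth there. Conversely, the pair of a rigid point is the general pair of a component through it. Since a component is determined by its general pair, it remains to show that the pairs of rigid points are exactly the strongly stable pairs.

Take a rigid point. By Lemma \ref{lem:blocks}, $E$ is the direct sum of the noncentral summands of $A$ and $B$ and the middle terms of extensions
\begin{equation}\label{eq:core}
0\to B^s\to F^s\to A^s\to0,\qquad 1\le s\le r.
\end{equation}
Fix $s$, and write the splitting type of $F^s$ as $(\vec p,\vec q)$, where $\vec p$ has the rank of $B^s$. Let $c=\min\vec a^{\,s}$. The entries of $B^s$ are at most $c$, so $h^0(F^s(-l))\le h^0(A^s(-l))$ for $l>c$. The entries of $A^s$ are $c$ or $c+1$. Hence $F^s$ has no entry above $c+1$, and has at most as many entries $c+1$ as $A^s$ does. Thus $\vec q$ is entrywise at most the type of $A^s$. Dually, $\vec p$ is entrywise at least the type of $B^s$. Put
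\[
\delta_s=\deg A^s-\deg\vec q=\deg\vec p-\deg B^s\ge0 .
\]
Form $\vec p^{\,s}$ and $\vec q^{\,s}$ from $\vec b^{\,s}$ and $\vec a^{\,s}$ by replacing the central entries with $\vec p$ and $\vec q$. Lemma \ref{lem:fill} gives $\vec b^{\,s}=\beta(\vec p^{\,s},\delta_s)$ and $\vec a^{\,s}=\alpha(\vec q^{\,s},\delta_s)$. The tuple $(\vec a^{\,0},\vec p^{\,1},\vec q^{\,1},\dots,\vec p^{\,r},\vec q^{\,r},\vec b^{\,r+1})$ lists the summands of $E$, and it is weakly increasing by the bounds just found and \eqref{eq:blocks}. So it equals $\vec e$, and the pair is strongly stable.

Now take a strongly stable pair. Since $\vec b^{\,s}\le\vec p^{\,s}\preceq\vec q^{\,s}\le\vec a^{\,s}$, the pieces in Definition \ref{def:ss} are its blocks. By Lemma \ref{lem:fill}, each noncentral entry equals the corresponding entry of $\vec e$. Let $\vec p$ and $\vec q$ be the parts of $\vec p^{\,s}$ and $\vec q^{\,s}$ in the central positions, and put $F^s=\cO(\vec p,\vec q)$. For the triple $(B^s,F^s,A^s)$, the path that takes all its horizontal steps first is admissible: along it, $H$ rises from $0$ to $\delta_s$ and then falls to $0$. Proposition \ref{prop:glue} gives a sequence \eqref{eq:core}. Take the direct sum of these sequences and identity maps on the noncentral summands. This is a point of $X$ with the given pair, and it is rigid by Lemma \ref{lem:blocks}.
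\end{proof}

\begin{remark}\label{rem:def}
The definition in \cite{LL} also asks that $\vec p^{\,s}\prec\vec q^{\,s+1}$ and that
\[
\delta_s\le\sum_i(p^s_i-e^--1),\qquad\delta_s\le\sum_j(e^+-q^s_j-1),
\]
where $e^-$ and $e^+$ are the entries of $\vec e$ just before and after $(\vec p^{\,s},\vec q^{\,s})$, if they exist. These conditions follow from $\vec a^{\,s-1}\prec\vec b^{\,s}$ and $\vec a^{\,s}\prec\vec b^{\,s+1}$, which place all entries of $\vec b^{\,s}$ and $\vec a^{\,s}$ strictly between $e^-$ and $e^+$. For $r=0$, Definition \ref{def:ss} requires $e_n<e_{n+1}$. Dropping this requirement adds no pairs: if $e_n=e_{n+1}$, the same pair arises with $r=1$ and $\delta_1=0$, where $(\vec p^{\,1},\vec q^{\,1})$ consists of all entries equal to $e_n$.
\end{remark}

\section{Irreducibility}\label{sec:irr}

This section is not needed for the three theorems. Put $d'=\deg E-d$. A corollary in \cite[\S1.3]{LL} states that $X$ is irreducible when $d\ge n(e_N-1)+1$ and $d'\le m(e_1+1)-1$. These bounds need a small adjustment.

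\begin{example}
Let $\vec e=(0,0,2,2)$, $n=2$ and $d=3$, so that both bounds hold. Cut $\vec e$ into four single entries, with $r=2$. Taking $(\delta_1,\delta_2)=(1,0)$ and $(0,1)$ gives the strongly stable pairs $((-1,2),(1,2))$ and $((0,1),(0,3))$. They correspond to two distinct components, each of dimension $8$.
\end{example}

\begin{corollary}
If $d\ge ne_N$ and $d'\le me_1$, then $X$ is irreducible.
\end{corollary}

\begin{proof}
There is exactly one strongly stable pair with $\vec e=(\vec p^{\,1},\vec q^{\,1})$. For any other, some $\vec a^{\,s}$ and $\vec b^{\,s+1}$ are both nonempty. Put $c=\max\vec a^{\,s}$, so that $e_1\le c<e_N$. Let $\nu\ge1$ count the entries of $\vec a$ that are at most $c$, and let $\mu\ge1$ count the entries of $\vec b$ that exceed $c$. Ranks and degrees are additive separately on the entries $\le c$ and on the entries $>c$. Hence
\[
d\le \nu c+(n-\nu+\mu)e_N-\mu(c+1)=ne_N-\mu-(\nu-\mu)(e_N-c).
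\]
So $d\ge ne_N$ forces $\nu<\mu$. Dually, $d'\le me_1$ forces $\mu<\nu$, a contradiction.
\end{proof}

\section{Connectedness}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Put $c=e_1+\dots+e_{n+1}-d$, and let $Y\subset X$ be the locus where the kernel is isomorphic to $\cO(c)\oplus\cO(e_{n+2},\dots,e_N)$. The locus $Y$ and the loci $X_{\vec a}$ are irreducible or empty, so it suffices to show that every nonempty $X_{\vec a}$ meets $Y$. Take a point of $X_{\vec a}$ and an admissible path for it (Lemma \ref{lem:nec}). Let the first horizontal step start at $(0,l)$. Up to that vertex $H$ must vanish, so $a_j=e_j$ for $j\le l$. For $j>l$ we have $a_j\ge e_{\sigma(j)}\ge e_{j+1}$. Now consider the triple $((c),(e_1,\dots,e_{n+1}),\vec a)$ and the path whose only horizontal step starts at $(0,l)$. Its function $H$ vanishes up to $(0,l)$, and weakly decreases from $(1,l)$ to the value $H(1,n)=0$. So this path is admissible, and Proposition \ref{prop:glue} gives a surjection $\cO(e_1,\dots,e_{n+1})\to A$ with kernel $\cO(c)$. Its extension by zero to $E$ is a point of $X_{\vec a}\cap Y$.
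\end{proof}

\begin{thebibliography}{Hong}

\bibitem[CT]{CT} M.~Chen and J.~Tong, \emph{Weakly admissible locus and Newton stratification in $p$-adic Hodge theory}, arXiv:2203.12293.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Hong]{Hong} S.~Hong, \emph{Extensions of vector bundles on the Fargues--Fontaine curve II}, arXiv:2203.12838.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[LL]{LL} F.~Lin and T.~Lysek, \emph{The locally free locus of Quot schemes on $\bP^1$}, arXiv:2512.13386.

\bibitem[PR]{PR} M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes}, Invent. Math. 152 (2003), 625--663.

\bibitem[Sch]{Sch} E.~Schlesinger, \emph{Extensions of locally free sheaves on the projective line}, Comm. Algebra 28 (2000), 5883--5889.

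\bibitem[Str]{Str} S.~A.~Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties}, in Space Curves, Lecture Notes in Math. 1266, Springer, 1987, 251--272.

\bibitem[Sza]{Sza} Cs.~Sz\'ant\'o, \emph{Combinatorial aspects of extensions of Kronecker modules}, arXiv:1409.0338.

\bibitem[SS]{SS} Cs.~Sz\'ant\'o and I.~Sz\"oll\H{o}si, \emph{On preprojective short exact sequences in the Kronecker case}, J. Pure Appl. Algebra 216 (2012), 1171--1177.

\bibitem[Sz\"o]{Szo} I.~Sz\"oll\H{o}si, \emph{On the combinatorics of extensions of preinjective Kronecker modules}, Acta Univ. Sapientiae Math. 6 (2014).

\end{thebibliography}

\end{document}
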